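\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Volumes of sublevel sets and global Hessian integrability]
{Volumes of Sublevel Sets and Global Hessian Integrability for
Degenerate Monge--Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Le's global $W^{2,1+\e}$ estimates for
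convex solutions of $\det D^2u=M(-u)^p$, $p>n-2$, that vanish on the boundary
of a bounded convex domain in $\R^n$. The proof covers the whole range
$0<\e<\min\{(p-n+2)/n,1\}$ and the weak endpoint estimate. It rests on two
observations about the volume $V(t)$ of the set $\{u\le -t\}$: a second
difference of $V$ controls the Hessian mass near the boundary, and, by
Minkowski's theorem, $V$ is close to a polynomial at every scale. The argument
also gives a weak $L^2$ bound for the Hessian when $p>2n-2$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note gives a new proof of a recent theorem of Le \cite{Le26} on the
integrability, up to the boundary, of the second derivatives of solutions to
degenerate Monge--Amp\`ere equations. We reduce the theorem to an estimate for
one function of one variable, the volume of the sublevel sets.

\medskip
Given a bounded convex domain $\Om\subset\R^n$ and constants $M,p>0$, consider
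the Dirichlet problem
\begin{equation}\label{MA}
 \det D^2u=M(-u)^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
\end{equation}
For $p=n$ this is the eigenvalue problem introduced by Lions \cite{Lions}.
The existence and interior smoothness of nonzero convex solutions on general
convex domains are treated in \cite{Le18}.

\medskip
When the right-hand side lies between two positive constants, interior
$W^{2,1+\e}$ estimates are due to De Philippis--Figalli--Savin \cite{DPFS} and
Schmidt \cite{Schmidt}, and global ones, under regularity assumptions on the
boundary, to Savin \cite{Savin}. For \eqref{MA} on smooth uniformly convex
domains, Schauder estimates up to the boundary were proved by Le and Savin
\cite{LS}. Once $\p\Om$ may have flat pieces and corners, the answer depends on
$p$. Le \cite{Le25} showed that solutions are globally Lipschitz and belong to
$W^{2,1}(\Om)$ if $p>n-2$, and that this condition on $p$ cannot be relaxed. He
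then obtained higher integrability in the same range in \cite{Le26}.

\subsection{The main result}
We prove the following statement, which is \cite[Theorem 1.1]{Le26}.

\begin{thm}[Global higher integrability of the Hessian]\label{main}
Let $n\ge2$, $p>n-2$ and $M>0$, and put
\[
 \beta=\frac{p-n+2}{n}>0.
\]
Let $u\in C(\overline\Om)\cap C^\infty(\Om)$ be a nonzero convex solution of
\eqref{MA} on a bounded convex domain $\Om\subset\R^n$.
\begin{enumerate}
\item[(i)] If $0<\e<\min\{\beta,1\}$, then
\[
 \|D^2u\|_{L^{1+\e}(\Om)}\le C(n,p,\e,|\Om|,\diam\Om)\,\|u\|_{L^\infty(\Om)}.
\]
\item[(ii)] If $p<2n-2$, that is, if $\beta<1$, then
\[
 \|D^2u\|_{L^{(p+2)/n,\infty}(\Om)}
 \le C(n,p,|\Om|,\diam\Om)\,\|u\|_{L^\infty(\Om)}.
\]
\end{enumerate}
\end{thm}

For $p>2n-2$, our proof also yields a weak $L^2$ estimate that is not stated in
\cite{Le26}; see Remark \ref{weakL2}. The sharp results of \cite{Le26} for
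boxes and for planar domains are separate theorems, which we do not reprove.

\subsection{Ideas of the proof}
Assume $\min u=-1$. As in \cite{Le26}, we combine Pogorelov's bound
$|u|\Delta u\le C$ with a decay estimate for $\int_{\{|u|\le r\}}\Delta u\,dx$.
The decay estimate is the main difficulty. In \cite{Le26}, which contains the
only earlier proof we know of, it comes from a two-scale Caccioppoli inequality.
That inequality requires the differentiability of the support functions of the
level sets, estimates for marginal functions and for a tangent-plane gap, and a
vector field built from supporting points and the Newton tensor of $D^2u$.

\medskip
We use instead the volume $V(t)$ of $K_t=\{u\le-t\}$. A quadratic barrier shows
that, for $0\le t\le s$,
\[
 K_{t+Cs^{1+\beta}}\subset\Big(1-\frac ts\Big)K_0+\frac tsK_s\subset K_t.
\]
The volume of the middle set is a polynomial in $t$ of degree at most $n$. So
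$V$ is within $Cs^{1+\beta}$ of such a polynomial on every interval $[0,s]$, and
this bounds its second differences at the origin. On the other hand, the
divergence theorem gives
\[
 r\int_{\{r/2<|u|\le r\}}\Delta u\,dx\le C\big[2V(r)-V(0)-V(2r)\big]+Cr^2.
\]
The decay estimate follows.

\medskip
The new ingredient is the use of $V$ and of its polynomial approximations. The
barrier is essentially the one in the proof of \cite[Lemma 3.3]{Le26}. The
passage from polynomial approximation to second differences is Bernstein's
telescoping argument from approximation theory (see \cite[Chapter 7]{DL}); it
takes the place of the Campanato iteration in \cite{Le26}.

No result about \eqref{MA} is quoted in the proof. From convex geometry we use
three classical facts (see \cite{Schneider}):
\begin{enumerate}
\item[$\bullet$] (John) A bounded convex domain $G\subset\R^n$ contains an
ellipsoid of volume at least $n^{-n}|G|$.
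\item[$\bullet$] The surface area of convex bodies is monotone under inclusion.
\item[$\bullet$] (Minkowski) For convex bodies $K,K'\subset\R^n$, the volume
$|aK+bK'|$ is a homogeneous polynomial of degree $n$ in $a,b\ge0$.
\end{enumerate}

\medskip\noindent
{\bf Notation.} We write $d=\diam\Om$. Subscripts on $u$ indicate derivatives,
and $\|D^2u\|$ is the Hilbert--Schmidt norm, so that $\|D^2u\|\le\Delta u$ for
convex $u$. We set
$\|F\|_{L^{q,\infty}(\Om)}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^{1/q}$.
The constants $C,C_0,C_1,L$ depend only on $n,p,|\Om|,d$, and $C_\alpha$ may
also depend on $\alpha$. The values of $C$ and $C_\alpha$ can differ from one
occurrence to the next.

\medskip
Section \ref{sec:pointwise} contains the barrier and the pointwise bounds for
$Du$ and $D^2u$. The volume argument and the proof of Theorem \ref{main} occupy
Section \ref{sec:volume}.

\section{Normalization and pointwise estimates}\label{sec:pointwise}

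The estimates in this section are known; we include their short proofs. After
dividing $u$ by $\|u\|_{L^\infty(\Om)}$ and translating, we may assume for the
rest of the paper that
\begin{equation}\label{norm}
 \det D^2u=m|u|^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,\qquad
 u(0)=\min_{\overline\Om}u=-1,
\end{equation}
for some $m>0$. Then $u<0$ and $D^2u>0$ in $\Om$.

We have $m\le C$ (cf.\ \cite[Lemma 3.1]{Le18}). Indeed, $u\le-1/2$ on
$\frac12\Om$, and by John's lemma this set contains a closed ball
$\overline{B_\rho(z)}$ with $\rho=c(n)|\Om|d^{1-n}$. The function
$u-|x-z|^2/\rho^2$ is at least $-1$ at $z$ and at most $-3/2$ on
$\p B_\rho(z)$. At its interior maximum we get
$2^{-p}m\le\det D^2u\le(2/\rho^2)^n$.

\subsection{A barrier and the gradient bounds}
For a unit vector $\nu$ and $r>0$, let
\[
 y(x)=\max_{z\in\overline\Om}z\cdot\nu-x\cdot\nu,\qquad G_r=\Om\cap\{y<r\}.
\]
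Thus $y$ is an affine function, equal in $\Om$ to the distance from the
supporting hyperplane with outer normal $\nu$. In particular $0<y<d$ in $\Om$.

\begin{lem}[Barrier in a slab]\label{slab}
If $|u|\le s$ in $G_r$, then
\[
 |u|\le\frac sr\,y+C_0(s^pr^2)^{1/n}\quad\text{in }G_r.
\]
\end{lem}

\begin{proof}
Let $x'$ be the projection of $x$ onto $\nu^\perp$, so that $|x'|\le d$ in
$\overline\Om$. Put
\[
 w=u+\frac sr\,y+A\Big(2-\frac{|x'|^2}{d^2}-\frac{y^2}{r^2}\Big),\qquad
 A=(md^{2n-2}s^pr^2)^{1/n}.
\]
On $\p G_r$ we have $u=0$ or $y=r$, and so $w\ge0$ there. At an interior minimum
of $w$ we would have $\det D^2u\ge(2A)^nd^{2-2n}r^{-2}=2^nms^p$, contrary to
\eqref{norm}. Hence $w\ge0$ in $G_r$, and $|u|\le sy/r+2A$.
\end{proof}

The upper bound in the next lemma is \cite[Theorem 1.1]{Le25}. It follows
quickly from the same barrier.

\begin{lem}[Gradient bounds]\label{gradient}
We have $(1-|u|)/d\le|Du|\le L$ in $\Om$.
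\end{lem}

\begin{proof}
The lower bound follows from $-1=u(0)\ge u(x)-x\cdot Du(x)$.

For the upper bound, fix $\nu$ and let $\mu(r)=\sup_{G_r}|u|$ and
$q(r)=\mu(r)/r$. By Lemma \ref{slab},
\[
 \mu(r/2)\le\tfrac12\mu(r)+C_0\,\mu(r)^{p/n}r^{2/n}.
\]
Let $p_0=\min\{p,n\}$. As $\mu\le1$, we have
$\mu(r)^{p/n}\le\mu(r)^{p_0/n}\le(1+q(r))\,r^{p_0/n}$. Therefore
\[
 1+q(r/2)\le(1+2C_0r^\theta)(1+q(r)),\qquad \theta=(p_0-n+2)/n>0.
\]
Since $q(d)=1/d$ and $\prod_{j\ge0}\big(1+2C_0(2^{-j}d)^\theta\big)\le C$, we get
$q(2^{-j}d)\le C$ for all $j\ge0$. Hence $|u|\le Ly$ in $\Om$. Minimizing over
$\nu$ gives $|u|\le L\dist(\cdot,\p\Om)$. Finally,
$|Du|\dist(\cdot,\p\Om)\le|u|$ because $u$ is convex and nonpositive.
\end{proof}

\subsection{Pogorelov's estimate}
The following bound is contained in \cite[Proposition 2.1]{Le26}. The proof is
Pogorelov's classical computation (see \cite[Section 17.6]{GT}).

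\begin{lem}[Weighted Hessian bound]\label{pogorelov}
We have $|u|\Delta u\le C_1$ in $\Om$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi$ and $0<\sigma<1$, and let $v=-u-\sigma$. On the compact
set $\{v\ge0\}\subset\Om$, the function $\Phi=v\,u_{\xi\xi}\exp(u_\xi^2/(2L^2))$
attains a positive maximum at some point $x_0$. Let
$\lambda=u_{\xi\xi}(x_0)/L^2$. Choose linear coordinates in which $D^2u(x_0)=I$
and $\xi$ is a positive multiple of $e_1$. This changes only the constant $m$
in the equation. Now $u_\xi=L\sqrt\lambda\,u_1$, so $\lambda u_1^2\le1$, and
\[
 w=\log v+\log u_{11}+\tfrac12\lambda u_1^2
\]
has a local maximum at $x_0$. Differentiating
$\log\det D^2u=p\log|u|+\text{const}$, we find that at $x_0$
\[
 \Delta u_1=\frac{pu_1}{u},\qquad
 \Delta u_{11}=\sum_{i,j}u_{1ij}^2+\frac pu-\frac{pu_1^2}{u^2}.
\]
Moreover, $Dw(x_0)=0$ gives $u_{11i}=u_i/v$ for $i\ge2$, so that
$\sum_{i,j}u_{1ij}^2\ge\sum_iu_{11i}^2+\sum_{i\ge2}u_i^2/v^2$. Using $v\le|u|$
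and $\lambda u_1^2\le1$, we obtain at $x_0$
\begin{align*}
 0\ge\Delta w
 &=-\frac nv-\sum_i\frac{u_i^2}{v^2}+\Delta u_{11}-\sum_iu_{11i}^2
   +\lambda+\lambda u_1\Delta u_1\\
 &\ge\lambda-\frac nv-\frac{u_1^2}{v^2}-\frac{p(1+\lambda u_1^2)}{|u|}
   -\frac{pu_1^2}{u^2}
 \ \ge\ \lambda-\frac{n+2p}{v}-\frac{1+p}{\lambda v^2}.
\end{align*}
Hence $\lambda v(x_0)\le n+3p+1$, and
$v\,u_{\xi\xi}\le\Phi(x_0)\le2(n+3p+1)L^2$ on $\{v\ge0\}$. Let $\sigma\to0$ and
sum over $\xi$ in an orthonormal basis.
\end{proof}

\section{Volumes of sublevel sets and higher integrability}\label{sec:volume}

Theorem \ref{main} will follow from Lemma \ref{pogorelov} and the decay estimate
below, which corresponds to \cite[Proposition 3.1]{Le26}.

\begin{prop}[Hessian mass near the boundary]\label{decay}
Let $0<\alpha<1$ and $\alpha\le\beta$. Then
\[
 \int_{\{|u|\le r\}}\Delta u\,dx\le C_\alpha r^\alpha
 \qquad\text{for }r=2^{-k},\ k\ge2.
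\]
\end{prop}

For $t\ge0$, let
\[
 K_t=\{x\in\overline\Om:u(x)\le-t\},\qquad V(t)=|K_t|,\qquad
 S(t)=\mathcal H^{n-1}(\p K_t).
\]
If $0\le t\le1/2$ and $0\le\delta<1/2$, then convexity and $u(0)=-1$ give
$(1-2\delta)K_t\subset K_{t+\delta}$. Volume and surface area are homogeneous
and monotone, and $K_t\subset\overline{B_d(0)}$. Therefore
\begin{equation}\label{VS}
 0\le V(t)-V(t+\delta)\le C\delta,\qquad S(t)-S(t+\delta)\le C\delta
 \qquad(0\le t\le1/2,\ \delta\ge0),
\end{equation}
the case $\delta\ge1/2$ being trivial.

\subsection{Polynomial approximation of the volume}
The main observation is that the sets $K_t$ depend almost linearly on $t$.

\begin{lem}[Approximation by Minkowski polynomials]\label{poly}
For each $0<s\le1/2$ there is a polynomial $P_s$ of degree at most $n$ such that
\[
 |V-P_s|\le Cs^{1+\beta}\quad\text{on }[0,s].
\]
\end{lem}

\begin{proof}
Let $0\le t\le s$ and $\delta=C_0d^{2/n}s^{1+\beta}$. We claim that
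\begin{equation}\label{sandwich}
 K_{t+\delta}\subset Q_t:=\Big(1-\frac ts\Big)K_0+\frac tsK_s\subset K_t.
\end{equation}
The second inclusion is the convexity of $u$. For the first, fix a unit vector
$\nu$ and let $r=\min_{K_s}y>0$. Since $y$ is affine and $\min_{K_0}y=0$, we have
$\min_{Q_t}y=tr/s$. Since $(1-s)K_0\subset K_s$, we have $r\le s\,y(0)\le sd$.
By the choice of $r$, $|u|\le s$ in $G_r$. As $1+\beta=(p+2)/n$, Lemma
\ref{slab} gives
\[
 |u|\le\frac sr\,y+\delta\quad\text{in }G_r.
\]
So every $x\in K_{t+\delta}\cap G_r$ satisfies $y(x)\ge tr/s$. The other points
of $K_{t+\delta}$ satisfy $y(x)\ge r\ge tr/s$. Thus $K_{t+\delta}$ lies in every
supporting half-space of the convex body $Q_t$, which proves \eqref{sandwich}.

By Minkowski's theorem, $P_s(t):=|Q_t|$ is a polynomial in $t\in[0,s]$ of degree
at most $n$. By \eqref{sandwich} and \eqref{VS},
$0\le V(t)-P_s(t)\le V(t)-V(t+\delta)\le C\delta$.
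\end{proof}

\begin{lem}[Second differences of the volume]\label{second}
Let $0<\alpha<1$ and $\alpha\le\beta$. Then
\[
 |2V(r)-V(0)-V(2r)|\le C_\alpha r^{1+\alpha}\qquad\text{for }r=2^{-k},\ k\ge2.
\]
\end{lem}

\begin{proof}
Let $s_j=2^{-j}$ and $P_1=0$. Since $V\le|\Om|$, the estimate of Lemma
\ref{poly} also holds for $s=1$. Hence, for $j\ge1$,
\[
 |P_{s_j}-P_{s_{j-1}}|\le Cs_j^{1+\beta}\quad\text{on }[0,s_j].
\]
By scaling and the equivalence of norms in finite dimensions, every polynomial
$P$ of degree at most $n$ satisfies
$\max_{[0,s]}|P''|\le C(n)s^{-2}\max_{[0,s]}|P|$. We apply this to the
differences above and add over $1\le j\le k-1$. As $s_{k-1}=2r$, we get
\begin{equation}\label{sum}
 \max_{[0,2r]}|P_{2r}''|\le C\sum_{j=1}^{k-1}s_j^{\beta-1}
 \le C_\alpha r^{\alpha-1}.
\end{equation}
So the second difference $2P_{2r}(r)-P_{2r}(0)-P_{2r}(2r)$ is at most
$C_\alpha r^{1+\alpha}$ in absolute value. Replacing $P_{2r}$ by $V$ changes it
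by at most $Cr^{1+\beta}\le Cr^{1+\alpha}$.
\end{proof}

\subsection{The Hessian mass and the proof of the main result}
It remains to relate $\Delta u$ to $V$.

\begin{lem}[Hessian mass in a layer]\label{layer}
For $0<r\le1/4$,
\[
 \frac{r}{2L^2}\int_{\{r/2<|u|\le r\}}\Delta u\,dx\le2V(r)-V(0)-V(2r)+Cr^2.
\]
\end{lem}

\begin{proof}
On $\{0<|u|\le1/2\}$ we have $1/(2d)\le|Du|\le L$ by Lemma \ref{gradient}. There
the unit normal $N=Du/|Du|$ to the level sets is smooth, and
\[
 \dive N=\frac{\Delta u-N\cdot D^2u\,N}{|Du|}\ge0,\qquad
 \dive\frac{N}{|Du|}=\frac{\Delta u-2N\cdot D^2u\,N}{|Du|^2}.
\]
It follows that
\begin{equation}\label{identity}
 \frac{\Delta u}{L^2}\le\frac{\Delta u}{|Du|^2}
 =\frac{2\dive N}{|Du|}-\dive\frac{N}{|Du|}
 \le4d\dive N-\dive\frac{N}{|Du|}.
\end{equation}
For $0<t\le1/2$, the flux of $N$ through $\p K_t$ is $S(t)$. By the coarea
formula, the flux of $N/|Du|$ is
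$\int_{\p K_t}|Du|^{-1}\,d\mathcal H^{n-1}=-V'(t)$. For $0<t<r$, we integrate
\eqref{identity} over the smooth set $\{t<|u|<t+r\}\Subset\Om$ and use
\eqref{VS}:
\begin{align*}
 \frac1{L^2}\int_{\{t<|u|<t+r\}}\Delta u\,dx
 &\le4d\,[S(t)-S(t+r)]+V'(t)-V'(t+r)\\
 &\le Cr+V'(t)-V'(t+r).
\end{align*}
Now integrate over $t\in(0,r)$, recalling that $V$ is Lipschitz on $[0,1/2]$.
The right-hand side gives $Cr^2+2V(r)-V(0)-V(2r)$. The left-hand side is
nonnegative, and for $t\le r/2$ its domain of integration contains
$\{r/2<|u|\le r\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
By Lemmas \ref{second} and \ref{layer},
$\int_{\{r/2<|u|\le r\}}\Delta u\,dx\le C_\alpha r^\alpha$ for $r=2^{-k}$,
$k\ge2$. Add these estimates for $r,r/2,r/4,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{norm}, and let $0<\alpha<1$ with $\alpha\le\beta$. Given
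$\lambda\ge4C_1$, let $r$ be the smallest number of the form $2^{-k}$ with
$r\ge C_1/\lambda$. Then $r\le1/4$ and $r\le2C_1/\lambda$. By Lemma
\ref{pogorelov}, $\{\Delta u>\lambda\}\subset\{|u|\le r\}$, and so Proposition
\ref{decay} gives
\[
 \lambda\,|\{\Delta u>\lambda\}|\le\int_{\{|u|\le r\}}\Delta u\,dx
 \le C_\alpha\lambda^{-\alpha}.
\]
For $\lambda<4C_1$ we use $|\{\Delta u>\lambda\}|\le|\Om|$. Since
$\|D^2u\|\le\Delta u$, we conclude that
\begin{equation}\label{weak}
 |\{\|D^2u\|>\lambda\}|\le C_\alpha\lambda^{-1-\alpha}
 \qquad\text{for all }\lambda>0.
\end{equation}
If $\beta<1$, the choice $\alpha=\beta$ gives (ii), because $1+\beta=(p+2)/n$.
For (i), take $\alpha=(\e+\min\{\beta,1\})/2>\e$. Then \eqref{weak} yields
\[
 \int_\Om\|D^2u\|^{1+\e}\,dx
 \le|\Om|+(1+\e)\,C_\alpha\int_1^\infty\lambda^{\e-1-\alpha}\,d\lambda
 \le C(n,p,\e,|\Om|,d).\qedhere
\]
\end{proof}

\begin{rem}[The weak $L^2$ endpoint]\label{weakL2}
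The restriction $\alpha<1$ was used only to estimate the sum in \eqref{sum}. If
$p>2n-2$, then $\beta>1$ and this sum is bounded, so we may take $\alpha=1$
throughout. In this case \eqref{weak} gives
\[
 \|D^2u\|_{L^{2,\infty}(\Om)}\le C(n,p,|\Om|,\diam\Om)\,\|u\|_{L^\infty(\Om)}.
\]
One cannot replace $L^{2,\infty}$ by $L^2$ here, since $D^2u\notin L^2(\Om)$
when $\Om$ is a rectangular box \cite[Proposition 1.3]{Le26}.
\end{rem}

\end{document}
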